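\documentclass[11pt]{article}
\usepackage[margin=62pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\amb}{\mathbf{amb}}
\newcommand{\ret}{\mathbf{return}\;}
\newcommand{\err}{\mathbf{error}}
\newcommand{\lt}[3]{\mathbf{let}\;#1=#2\;\mathbf{in}\;#3}
\newcommand{\rec}[3]{\mathbf{rec}\;#1\,#2.\,#3}
\newcommand{\cas}[2]{\mathbf{case}\;#1\;\mathbf{of}\;#2}
\newcommand{\orr}{\mathbin{\mathbf{or}}}
\newcommand{\later}{{\triangleright}}
\newcommand{\VF}{\mathit{VF}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\hold}{\mathit{hold}}
\newcommand{\fire}{\mathit{fire}}
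\newcommand{\dv}{{\Uparrow}}

\begin{document}

\title{A Denotational Semantics for McCarthy's \emph{amb} via Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCarthy's ambiguous choice $\amb(M,N)$ may return any result of $M$ or of $N$, and may diverge only if both may. Finding a denotational semantics for it in a higher-order language is a long-standing open problem. We give one for call-by-value PCF with $\amb$ at every type. The meaning of a program is a set of formulas in a behavioural logic. The logic has a modality for possible results, a modality for possible divergence, and a marker for properties that are needed only after a diverging computation has made progress. The semantics is compositional, and it is adequate for both convergence and divergence. In the presence of an error constant, it is also fully abstract at every type built from finite ground types. It follows that contextual equivalence is decidable for finitary PCF with $\amb$ and error.
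\end{abstract}

\section{Introduction}\label{sec:intro}

A denotational semantics explains the behaviour of a program in terms of the meanings of its parts, where those meanings are defined independently of program syntax. The basic test of such a semantics is \emph{adequacy}: it should predict the observable behaviour of complete programs. A more demanding test is \emph{full abstraction}: it should separate two program fragments only if some context does. Adequate semantics are available for a wide range of computational effects. One of the oldest control constructs has remained an exception.

The operator $\amb$ was introduced by McCarthy~\cite{McCarthy}. It runs its two arguments in parallel, under a fair scheduler, and returns whichever result arrives first. It thus avoids divergence whenever one of its arguments is certain to do so. Its operational theory has been studied extensively~\cite{HughesMoran,Moran,Lassen,LassenMoran,LassenNF}. Its denotational theory has not kept pace. Levy~\cite{LevyAmb} records that no denotational semantics was known, and we are aware of no later one for a higher-order language. He also identifies a serious obstacle. There are two open terms, all of whose closed instances are contextually equivalent, that define inequivalent recursive programs. So the meaning of an open term cannot be determined by the behaviour of its closed instances.

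In this paper we construct a semantics for $\amb$ by bringing together two ideas.

\paragraph{Behavioural logic} Simpson and Voorneveld~\cite{SV} describe effectful call-by-value programs using a logic in which effect-specific \emph{modalities} turn properties of values into properties of computations. A function is described by formulas $\phi\mapsto\Phi$, which relate a property of the argument to a property of the call. They isolate two conditions on modalities. \emph{Decomposability} reduces a modal property of a sequential composition to modal properties of its components. \emph{Scott-openness} controls recursion. Their theory concerns algebraic effects, and does not apply to $\amb$. Nevertheless, the modalities for `may return' and `may diverge' are decomposable, over $\amb$ as well as over sequencing. This suggests taking the meaning of a program to be the set of formulas that it satisfies, and using decomposition to compute that set. What is missing is a replacement for openness.

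\paragraph{Mixed fixed points} Convergence is an inductive notion and divergence a coinductive one. At higher types they are interleaved, since a call may converge to a function that diverges, and a diverging computation may make infinitely many converging calls. A similar interleaving arises in higher-order model checking. There it is handled by recording, on each assumption, how much progress is made before the assumption is used~\cite{KO,SW,GM}. We add to the logic a marker $\later$ that serves this purpose.

\medskip

Section~\ref{sec:language} presents the language, which is call-by-value PCF with $\amb$ at all types and with an error constant. Section~\ref{sec:logic} defines the logic. Its four main rules say how $\later$ interacts with the modalities, and they are what makes full abstraction possible. In Section~\ref{sec:semantics} we interpret terms in the logic, with recursion given by three nested fixed points, and we state the two main results.

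Theorem~\ref{thm:adequacy} says that the semantics is adequate for both convergence and divergence. It covers the whole language, including the natural numbers, with which $\amb$ generates countable nondeterminism. In particular, it covers the sublanguage without errors, that is, PCF with $\amb$ alone. The proof, in Section~\ref{sec:adequacy}, uses two operational readings of the logic, both indexed by ordinals.

Theorem~\ref{thm:fa} says that the semantics is fully abstract at types built from finite ground types. These types already exhibit Levy's obstacle. The difficulty is that a formula involving $\later$ need not describe any closed value. In Section~\ref{sec:fa} we show that a recursive context can test for such a formula all the same. As a corollary, contextual equivalence is decidable for the finitary language. The contexts we construct use the error constant. We do not obtain full abstraction for error-free contexts, or at types that involve the natural numbers.

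Section~\ref{sec:reasoning} derives equations from the semantics and revisits Levy's example. Section~\ref{sec:discussion} discusses related work and the questions that remain.

\section{A language with ambiguous choice}\label{sec:language}

We use fine-grained call-by-value~\cite{LPT}, which distinguishes values from computations. The ground types $B$ are $\One=\{*\}$, $\mathbf{2}=\{\mathit{tt},\mathit{ff}\}$ and $\mathbf{N}=\{0,1,2,\dots\}$, each identified with its set of constants $c$.

\smallskip
\noindent\textbf{Types}: $\sigma,\tau ::= B \mid \sigma\to\tau$

\smallskip
\noindent\textbf{Values}: $U,V,W ::= x \mid c \mid \rec{f}{x}{M}$

\smallskip
\noindent\textbf{Computations}: $M,N ::= VW \mid \ret V \mid \lt{x}{M}{N} \mid \cas{V}{(M_c)_{c\in B}} \mid \amb(M,N) \mid \err$

\smallskip
\noindent
The value $\rec{f}{x}{M}$ has type $\sigma\to\tau$ if $M$ has type $\tau$ given $f:\sigma\to\tau$ and $x:\sigma$. The arguments of $\amb$ have the same type as its result, and $\err$ has every type. The remaining typing rules are the usual ones. A type is \emph{finite} if $\mathbf{N}$ does not occur in it.

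We allow a $\mathbf{case}$ on $\mathbf{N}$ to have one branch for each numeral, so terms are well-founded trees. This saves listing the arithmetic operations of PCF, all of which are instances.

We write $\lambda x.M$ for $\rec{f}{x}{M}$ when $f$ is not free in $M$, and $\_$ for an unused variable. We also use the abbreviations
\[
M;N := \lt{\_}{M}{N}, \qquad \Omega := (\rec{f}{x}{fx})\,{*},
\]
\[
M\orr N := \lt{b}{\amb(\ret\mathit{tt},\ret\mathit{ff})}{\cas{b}{(M,N)}} .
\]
For closed values $V=\rec{f}{x}{M}$ and $W$, we put $V\cdot W:=M[V/f,W/x]$.

The operational semantics is the standard one for $\amb$, cf.~\cite{Moran,Lassen,LevyAmb}. On closed terms, \emph{convergence} $M\Downarrow U$ is defined inductively by the rules
\begin{gather*}
\frac{}{\ret U\Downarrow U}\qquad
\frac{V\cdot W\Downarrow U}{VW\Downarrow U}\qquad
\frac{M_c\Downarrow U}{\cas{c}{(M_d)_d}\Downarrow U}\\[1ex]
\frac{M\Downarrow V\quad N[V/x]\Downarrow U}{\lt{x}{M}{N}\Downarrow U}\qquad
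\frac{M\Downarrow U}{\amb(M,N)\Downarrow U}\qquad
\frac{N\Downarrow U}{\amb(M,N)\Downarrow U}
\end{gather*}
and \emph{divergence} $M\dv$ is defined coinductively by the rules
\begin{gather*}
\frac{V\cdot W\dv}{VW\dv}\qquad
\frac{M_c\dv}{\cas{c}{(M_d)_d}\,\dv}\qquad
\frac{M\dv\quad N\dv}{\amb(M,N)\dv}\\[1ex]
\frac{M\dv}{\lt{x}{M}{N}\,\dv}\qquad
\frac{M\Downarrow V\quad N[V/x]\dv}{\lt{x}{M}{N}\,\dv}\enspace.
\end{gather*}
No rule mentions $\err$. It is an uncatchable exception, which terminates without returning a value. We write $M\Downarrow^j U$ if $M\Downarrow U$ has a derivation with exactly $j$ uses of the application rule.

\begin{definition}[Contextual preorder]
Let $M,N$ be computations of the same type in the same typing context. We write $M\lesssim N$ if, for every context $C$ such that $C[M]$ and $C[N]$ are closed computations of ground type,
\[
C[M]\Downarrow c\ \text{ implies }\ C[N]\Downarrow c, \qquad\text{and}\qquad C[M]\dv\ \text{ implies }\ C[N]\dv .
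\]
\emph{Contextual equivalence} is the intersection of $\lesssim$ with its converse.
\end{definition}

The following two examples show why the usual methods do not apply.

\begin{example}[Neither algebraic nor monotone]
Let $N$ be $\cas{x}{(\Omega,\ret *)}$. Then $\lt{x}{\amb(\ret\mathit{tt},\ret\mathit{ff})}{N}$ may diverge. It no longer may if we distribute the $\mathbf{let}$ over the $\amb$, so $\amb$ is not an algebraic operation. Also, $\amb(\Omega,\ret 0)$ is certain to return $0$, and this property is lost when $\Omega$ is replaced by $\ret 1$.
\end{example}

\begin{example}[Open terms and their instances, adapted from~\cite{LevyAmb}]\label{ex:levy}
Let $\mathbf{T}:=\One\to\One$ and $\mathbf{K}:=\One\to\mathbf{T}$. For a variable $z:\mathbf{K}$, put $P:=\amb(z\,{*},\ \ret\lambda\_.\,\ret *)$ and
\[
M_1 := \lt{t}{P}{\ret\lambda\_.\,(\ret *\orr t\,{*})},
\qquad
M_2 := \ret\lambda\_.\,\lt{t}{P}{(\ret *\orr t\,{*})} .
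\]
We shall see in Section~\ref{sec:reasoning} that $M_1[V/z]$ and $M_2[V/z]$ are contextually equivalent for every closed $V$. Now let $R_i:=\rec{z}{\_}{M_i}$. The computation $R_1\,{*}$ does not diverge. By induction on convergence derivations, neither does $U\,{*}$ for any result $U$ of $R_1\,{*}$. In contrast, $R_2\,{*}$ returns a value $U$ such that $U\,{*}$ diverges, by obtaining $U$ from $P$ again and again.
\end{example}

\section{Behavioural logic and modalities}\label{sec:logic}

We use two modalities. For a property $\psi$ of values, the formula $\Diamond\psi$ says that a computation may return a value satisfying $\psi$. The formula $\Delta$ says that it may diverge. The operational rules give the following decompositions.
\begin{itemize}
\item $\lt{x}{M}{N}$ satisfies $\Diamond\chi$ iff $M$ satisfies $\Diamond\psi$, where $\psi$ says of $V$ that $N[V/x]$ satisfies $\Diamond\chi$.
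\item $\lt{x}{M}{N}$ satisfies $\Delta$ iff $M$ satisfies $\Delta$ or $\Diamond\psi$, where $\psi$ says of $V$ that $N[V/x]$ satisfies $\Delta$.
\item $\amb(M,N)$ satisfies $\Diamond\psi$ iff one argument does, and satisfies $\Delta$ iff both do.
\end{itemize}

Example~\ref{ex:levy} shows that these modalities alone cannot account for recursion. Both $M_1$ and $M_2$ return a diverging function if $z$ does. This implication may be used circularly for $M_2$ but not for $M_1$. The reason is that $M_1$ calls $z$ before it returns, whereas $M_2$ calls $z$ only once the divergence is under way.

To express the difference, think of each use of a divergence rule as a tick of a clock. Converging computations take place between ticks. A formula marked $\later$ may be relied upon only after the next tick. For a value formula $\phi$, we write $\phi^+$ for what $\phi$ provides after a tick. We write $\phi^-$ for what remains of $\phi$ when all information about divergence is forgotten.

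\begin{definition}[Formulas]\label{def:formulas}
By induction on $\sigma$, we define a poset $(\VF(\sigma),\sqsubseteq)$ of \emph{value formulas}, with operations $(-)^+$ and $(-)^-$. A \emph{computation formula} $\Phi$ of type $\tau$ is either $\Delta$, or $\Diamond\psi$ with $\psi\in\VF(\tau)$.

For a ground type, $\VF(B)$ is the set $B$ with the discrete order, and $c^+=c^-=c$.

At type $\sigma\to\tau$ there are three kinds of \emph{basic formula}, where $\phi\in\VF(\sigma)$ and $\psi\in\VF(\tau)$:
\[
\text{\emph{immediate}: }\ \phi\mapsto\Diamond\psi,\qquad
\text{\emph{delayed}: }\ \later(\phi\mapsto\Diamond\psi),\qquad
\text{\emph{divergence}: }\ \phi\mapsto\Delta .
\]
A \emph{weakening} of a basic formula is obtained by replacing $\phi$ with some $\phi'\sqsupseteq\phi$, and $\psi$ with some $\psi'\sqsubseteq\psi$. A \emph{theory} is a set of basic formulas that is closed under weakening and under the rules
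\[
\frac{\phi\mapsto\Diamond\psi}{\later(\phi\mapsto\Diamond\psi)}\,(\mathrm{T1})\qquad
\frac{\later(\phi\mapsto\Diamond\psi)}{\later(\phi^+\mapsto\Diamond\psi^+)}\,(\mathrm{T2})\qquad
\frac{\later(\phi\mapsto\Diamond\psi)}{\phi^-\mapsto\Diamond\psi^-}\,(\mathrm{T3})\qquad
\frac{\phi^+\mapsto\Delta}{\phi\mapsto\Delta}\,(\mathrm{T4}).
\]
We let $\VF(\sigma\to\tau)$ be the set of theories, ordered by inclusion. A theory is read as the conjunction of its members. For a theory $\theta$:
\begin{itemize}
\item $\theta^+$ consists of $\theta$ and all $\phi\mapsto\Diamond\psi$ such that $\later(\phi\mapsto\Diamond\psi)\in\theta$;
\item $\theta^-$ consists of the weakenings of $\phi^-\mapsto\Diamond\psi^-$ and of $\later(\phi^-\mapsto\Diamond\psi^-)$, for $\later(\phi\mapsto\Diamond\psi)\in\theta$;
\item $\later\theta$ consists of $\theta^-$ and the delayed and divergence formulas of $\theta$.
\end{itemize}
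A value formula $\phi$ is \emph{stable} if $\phi^+=\phi$.
\end{definition}

Rule (T1) says that what is available now stays available. Rule (T2) says that a function which has waited for its argument need not make its caller wait. Rule (T3) says that convergence depends neither on divergence nor on the time. Rule (T4) says that a diverging call can always afford to wait.

\begin{lemma}\label{lem:laws}
\begin{enumerate}
\item Theories are closed under arbitrary unions and intersections.
\item If $\theta$ is a theory then so are $\theta^+$, $\theta^-$ and $\later\theta$. These operations are monotone and preserve unions. At every type,
\[
\phi^-\sqsubseteq\phi\sqsubseteq\phi^+,\qquad \phi^{++}=\phi^+,\qquad \phi^{+-}=\phi^{-+}=\phi^{--}=\phi^- .
\]
\item For theories $\theta,\eta$, we have $\later\theta\subseteq\eta$ iff $\theta\subseteq\eta^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each rule has a single premise.

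(2) We use induction on types, the ground case being trivial. The set $\theta^+$ has the same delayed and divergence formulas as $\theta$. Its immediate formulas are exactly those whose delayed forms lie in $\theta$. So it is a theory, with $\theta^{++}=\theta^+$ and $\theta^{+-}=\theta^-$.

The set $\theta^-$ is closed under weakening, (T1) and (T4) by construction. Suppose $\phi^-\sqsubseteq\phi'$ and $\psi'\sqsubseteq\psi^-$. The induction hypothesis gives $\phi^-\sqsubseteq\phi'^{\pm}$ and $\psi'^{\pm}\sqsubseteq\psi^-$ for either sign, so $\theta^-$ is closed under (T2) and (T3). We have $\theta^-\subseteq\theta$ by (T3) and (T1). We have $\theta^{-+}=\theta^-$ by construction, and $\theta^{--}=\theta^-$ by the corresponding law at the smaller types. Finally, $\later\theta$ is a theory because the conclusions of (T3) lie in $\theta^-$. Monotonicity and preservation of unions are clear from the definitions.

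(3) If $\later\theta\subseteq\eta$ then $\theta\subseteq\theta^+=(\later\theta)^+\subseteq\eta^+$. If $\theta\subseteq\eta^+$, then the delayed and divergence formulas of $\theta$ lie in $\eta$, and $\theta^-\subseteq\eta^{+-}\subseteq\eta$.
\end{proof}

\begin{example}[Clocks]\label{ex:clocks}
At type $\mathbf{T}$, the sets $\emptyset$ and $\delta:=\{*\mapsto\Delta\}$ are stable theories, and $\delta^-=\emptyset$. At type $\mathbf{K}$, we call the following three theories \emph{clocks}:
\[
k_0:=\{*\mapsto\Diamond\emptyset,\ \later(*\mapsto\Diamond\emptyset)\},\qquad
k_1:=k_0\cup\{\later(*\mapsto\Diamond\delta)\},\qquad
k_2:=k_1\cup\{*\mapsto\Diamond\delta\}.
\]
The clocks $k_0$ and $k_2$ are stable. We have $k_1^+=k_2$ and $\later k_2=k_1$, and $k_i^-=k_0$ for each $i$. Thus $k_1$ describes a function that can return a diverging function, but only if it is called after the next tick.
\end{example}

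\section{Denotational semantics}\label{sec:semantics}

An \emph{environment} $\rho$ assigns to each variable in the typing context a value formula of its type. The order and the operations $(-)^\pm$ extend pointwise to environments. A value $V$ denotes a value formula $\den{V}\rho$, and a computation $M$ denotes a set $\den{M}\rho$ of computation formulas. We omit $\rho$ for closed terms.

\begin{definition}[Semantics]\label{def:sem}
We put $\den{x}\rho:=\rho(x)$ and $\den{c}\rho:=c$. For computations:
\begin{align*}
\den{VW}\rho &:= \{\Phi \mid (\den{W}\rho\mapsto\Phi)\in\den{V}\rho\}\\
\den{\ret V}\rho &:= \{\Diamond\psi\mid \psi\sqsubseteq\den{V}\rho\}\\
\den{\cas{V}{(M_c)_c}}\rho &:= \den{M_{\den{V}\rho}}\rho\\
\den{\err}\rho &:= \emptyset\\
\Diamond\psi\in\den{\amb(M,N)}\rho &\iff \Diamond\psi\in\den{M}\rho\cup\den{N}\rho\\
\Delta\in\den{\amb(M,N)}\rho &\iff \Delta\in\den{M}\rho\cap\den{N}\rho\\
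\Diamond\chi\in\den{\lt{x}{M}{N}}\rho &\iff \exists\psi.\ \Diamond\psi\in\den{M}\rho\ \text{ and }\ \Diamond\chi\in\den{N}\rho[x:=\psi]\\
\Delta\in\den{\lt{x}{M}{N}}\rho &\iff \Delta\in\den{M}\rho,\ \text{ or }\\
&\qquad\ \ \exists\psi.\ \Diamond\psi\in\den{M}(\rho^+)\ \text{ and }\ \Delta\in\den{N}\rho[x:=\psi].
\end{align*}
For $V=\rec{f}{x}{M}$, define an operator on theories by
\begin{align*}
F_\rho(\theta):={}&\{\phi\mapsto\Phi\mid\Phi\in\den{M}\rho[f:=\theta,x:=\phi]\}\\
&\cup\ \{\later(\phi\mapsto\Diamond\psi)\mid\Diamond\psi\in\den{M}(\rho^+[f:=\theta^+,x:=\phi])\}.
\end{align*}
Let $m_\rho$ be the least theory $\eta$ with $F_\rho(\eta)^-\subseteq\eta$. Let $L_\rho(\theta)$ be the least theory $\eta$ with $\later\theta\cup F_\rho(\eta)\subseteq\eta$. Call $\theta$ \emph{safe for $\rho$} if
\[
\theta\text{ is stable},\qquad \theta^-\subseteq m_\rho,\qquad \theta\subseteq F_{\rho^+}(L_{\rho^+}(\theta)).
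\]
Let $\Theta_\rho$ be the union of the theories that are safe for $\rho$. Then $\den{V}\rho:=L_\rho(\Theta_\rho)$.
\end{definition}

The three fixed points have separate roles. The theory $m_\rho$ determines convergence, inductively. The theory $\Theta_\rho$ is coinductive. It is the most that can be assumed about $f$ for use after a tick, given that every assumption has to be justified. The justification $L_\rho$ is again inductive.

\begin{proposition}\label{prop:wd}
The semantics is well defined and has the following properties.
\begin{enumerate}
\item[\rm(S1)] $\den{V}\rho$ and $\den{M}\rho$ are monotone in $\rho$. If $\Diamond\psi\in\den{M}\rho$ and $\psi'\sqsubseteq\psi$, then $\Diamond\psi'\in\den{M}\rho$.
\item[\rm(S2)] $(\den{V}\rho)^+=\den{V}(\rho^+)$. If $\Diamond\psi\in\den{M}\rho$, then $\Diamond\psi^+\in\den{M}(\rho^+)$.
\item[\rm(S3)] $(\den{V}\rho)^-\sqsubseteq\den{V}(\rho^-)$. If $\Diamond\psi\in\den{M}\rho$, then $\Diamond\psi^-\in\den{M}(\rho^-)$.
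\item[\rm(S4)] $\Delta\in\den{M}\rho$ iff $\Delta\in\den{M}(\rho^+)$.
\item[\rm(S5)] For $V=\rec{f}{x}{M}$, the theory $m_\rho$ depends only on $\rho^-$, and
\[
\den{V}\rho=F_\rho(\den{V}\rho),\qquad (\den{V}\rho)^+=\Theta_\rho,\qquad (\den{V}\rho)^-=m_\rho .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on terms. Variables, constants, $\mathbf{return}$, $\err$ and $\amb$ are immediate. For $\mathbf{case}$, the order on a ground type is discrete, so the same branch is selected in $\rho$, in $\rho^\pm$, and in any larger environment.

For an application, put $v=\den{V}\rho$ and $w=\den{W}\rho$. Property (S1) holds by weakening. If $(w\mapsto\Diamond\psi)\in v$, then (T1) and (T2) give $(w^+\mapsto\Diamond\psi^+)\in v^+$, and (T1) gives $(w^-\mapsto\Diamond\psi^-)\in v^-$. With the induction hypothesis, these yield (S2) and (S3). Property (S4) follows from (T4) and weakening, since $v$ and $v^+$ have the same divergence formulas.

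For $\mathbf{let}$, (S1) is clear. For (S2) and (S3), replace the intermediate formula $\psi$ with $\psi^+$ and $\psi^-$ respectively. For (S4), note that $\rho^{++}=\rho^+$, and that $\Delta\in\den{N}\rho[x:=\psi]$ depends only on $\rho^+$ and $\psi^+$.

Now let $V=\rec{f}{x}{M}$. The set $F_\rho(\theta)$ is monotone in $\rho$ and $\theta$. It is closed under weakening and (T1) by (S1) for $M$, under (T2) by (S2), under (T3) by (S3) and (S1), and under (T4) by (S4). So it is a theory, and the least fixed points exist. Moreover,
\begin{equation}\label{eq:F}
F_\rho(\theta)^+=F_{\rho^+}(\theta^+),\qquad F_\rho(\theta)^-=F_{\rho^-}(\theta^-)^- .
\end{equation}
In the first equation, both sides are stable and have the same delayed formulas, and they have the same divergence formulas by (S4). For the second, (S3) gives $F_\rho(\theta)^-\subseteq F_{\rho^-}(\theta^-)\subseteq F_\rho(\theta)$, and we apply $(-)^-$ throughout.

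By \eqref{eq:F}, $m_\rho$ depends only on $\rho^-$. Hence $\Theta_\rho$ depends only on $\rho^+$. All the constructions are monotone in $\rho$, which gives (S1). A union of safe theories is safe, so $\Theta:=\Theta_\rho$ is safe.

Suppose first that $\rho$ is stable, and omit the subscripts. Safety gives $\Theta\subseteq F(L(\Theta))\subseteq L(\Theta)$. We claim that $\Theta':=\Theta\cup F(\Theta)$ is safe. It is stable by \eqref{eq:F}. Also $F(\Theta)^-=F(\Theta^-)^-\subseteq F(m)^-=m$. Lastly, $\Theta'\subseteq F(L(\Theta))\subseteq F(L(\Theta'))$. This proves the claim, so $F(\Theta)\subseteq\Theta$. Since $\later\Theta\subseteq\Theta$, we obtain $L(\Theta)\subseteq\Theta$. Therefore $L(\Theta)=\Theta=F(\Theta)$.

For general $\rho$, put $\ell=L_\rho(\Theta)$. Then $\later\Theta\subseteq\ell\subseteq L_{\rho^+}(\Theta)=\Theta$, so $\ell^+=\Theta$. This gives (S2). By \eqref{eq:F}, $F_\rho(\ell)^+=F_{\rho^+}(\Theta)=\Theta$, and so $\later\Theta\subseteq F_\rho(\ell)$ by Lemma~\ref{lem:laws}(3). Thus $\ell=\later\Theta\cup F_\rho(\ell)=F_\rho(\ell)$. It follows that $m_\rho\subseteq\ell$, and hence $m_\rho=m_\rho^-\subseteq\ell^-=\Theta^-\subseteq m_\rho$. This completes (S5). Finally, $\ell^-=m_\rho=m_{\rho^-}\subseteq\den{V}(\rho^-)$, which is (S3).
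\end{proof}

When $f$ is not free in $M$, the operator $F_\rho$ is constant, and by (S5) its value is $\den{\lambda x.M}\rho$. By (S2), every closed value has a stable denotation.

\begin{lemma}[Substitution]\label{lem:subst}
$\den{M[W/x]}\rho=\den{M}\rho[x:=\den{W}\rho]$, and similarly for values. In particular, $\den{VW}=\den{V\cdot W}$ for closed $V,W$.
\end{lemma}

\begin{proof}
By induction on terms. Each clause evaluates subterms only in extensions of $\rho$ and of $\rho^+$, and $(\den{W}\rho)^+=\den{W}(\rho^+)$ by (S2). The last statement follows using $\den{V}=F(\den{V})$.
\end{proof}

We write $\den{M}\subseteq\den{N}$ if $\den{M}\rho\subseteq\den{N}\rho$ for all $\rho$. We can now state the main results, whose proofs occupy the next two sections.

\begin{theorem}[Adequacy]\label{thm:adequacy}
Let $M$ be a closed computation. Then $\Delta\in\den{M}$ iff $M\dv$. If $M$ has ground type, then $\Diamond c\in\den{M}$ iff $M\Downarrow c$. Consequently, for arbitrary computations, $\den{M}\subseteq\den{N}$ implies $M\lesssim N$.
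\end{theorem}

\begin{theorem}[Full abstraction]\label{thm:fa}
Let $M,N$ be computations of finite type whose free variables have finite types. Then $M\lesssim N$ iff $\den{M}\subseteq\den{N}$.
\end{theorem}

In Theorem~\ref{thm:fa}, the terms are free to use natural numbers internally.

\section{Adequacy}\label{sec:adequacy}

We prove that the semantics predicts only behaviour that can occur, and then that it predicts all such behaviour. Throughout, $\gamma$ ranges over substitutions of closed values for variables.

\subsection{Predicted behaviour occurs}

For an ordinal $\alpha$, we define a set $\dv^\alpha$ of closed computations. We put $M\in\dv^\alpha$ if, for every $\beta<\alpha$, there is an instance of a divergence rule with conclusion $M\dv$ whose convergence premise, if any, holds and whose divergence premises lie in $\dv^\beta$. These sets are the approximants of a greatest fixed point, so $M\dv$ iff $M\in\dv^\alpha$ for all $\alpha$.

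\begin{definition}
For a closed value $V$, we define $V\models_\alpha\phi$ by induction on types. At ground type it means $V=\phi$. At function type, $V\models_\alpha\theta$ means that the following hold for all closed $W$.
\begin{enumerate}
\item[(a)] If $(\phi\mapsto\Diamond\psi)\in\theta$ and $W\models_\alpha\phi$, then $VW\Downarrow U$ for some $U\models_\alpha\psi$.
\item[(b)] If $\later(\phi\mapsto\Diamond\psi)\in\theta$, $\beta<\alpha$ and $W\models_\beta\phi$, then $VW\Downarrow U$ for some $U\models_\beta\psi$.
\item[(c)] If $(\phi\mapsto\Delta)\in\theta$, $\beta<\alpha$ and $W\models_\beta\phi$, then $V\cdot W\in\dv^\beta$.
\end{enumerate}
We write $\gamma\models_\alpha\rho$ for the pointwise extension.
\end{definition}

The conditions are imposed formula by formula. So $V\models_\alpha\phi$ is preserved when $\phi$ is decreased, and, at function types, under unions. It is also immediate from the definition that
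\begin{equation}\label{eq:tick}
V\models_\alpha\phi\ \text{ and }\ \beta<\alpha\quad\text{imply}\quad V\models_\beta\phi^+ .
\end{equation}

\begin{lemma}\label{lem:sound}
Suppose $\gamma\models_\alpha\rho$. Then:
\begin{enumerate}
\item $V\gamma\models_\alpha\den{V}\rho$;
\item if $\Diamond\psi\in\den{M}\rho$, then $M\gamma\Downarrow U$ for some $U\models_\alpha\psi$;
\item if $\Delta\in\den{M}\rho$, then $M\gamma\in\dv^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on terms, simultaneously for all $\alpha$, $\gamma$ and $\rho$.

For (2), each clause for $\Diamond$ in Definition~\ref{def:sem} matches a convergence rule. The induction hypothesis applies at the same index $\alpha$, and the application case uses (a).

For (3), fix $\beta<\alpha$. Then $\gamma\models_\beta\rho^+$ by \eqref{eq:tick}, and $\Delta\in\den{M}(\rho^+)$. For $\amb$ and $\mathbf{case}$, the induction hypothesis at $\beta$ and $\rho^+$ places the premises of the divergence rule in $\dv^\beta$. The same argument covers the first alternative for $\lt{x}{M_1}{M_2}$. In the second alternative, $\Diamond\psi\in\den{M_1}(\rho^+)$ and $\Delta\in\den{M_2}(\rho^+[x:=\psi])$. By (2) at $\beta$, we have $M_1\gamma\Downarrow U$ with $U\models_\beta\psi$. By (3) at $\beta$, we have $M_2\gamma[U/x]\in\dv^\beta$. For an application $VW$, put $w=\den{W}\rho$. Then $(w^+\mapsto\Delta)\in\den{V}\rho$ by weakening, and $W\gamma\models_\beta w^+$ by (1) and \eqref{eq:tick}. So (c) gives $V\gamma\cdot W\gamma\in\dv^\beta$.

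For (1), the only nontrivial case is $V=\rec{f}{x}{M}$. Here we use an inner induction on $\alpha$, for all $\rho$ with $\gamma\models_\alpha\rho$. Put $U=V\gamma$, so that $U\cdot W=M\gamma[U/f,W/x]$. Let $\eta$ be the largest theory with $U\models_\alpha\eta$.

We first show that $F_\rho(\eta)\subseteq\eta$. Condition (a) for $F_\rho(\eta)$ is (2) for $M$, at index $\alpha$ and environment $\rho[f:=\eta,x:=\phi]$. Conditions (b) and (c) are (2) and (3) for $M$, at index $\beta<\alpha$ and environment $\rho^+[f:=\eta^+,x:=\phi]$, using \eqref{eq:tick} and (S1). It follows that $m_\rho\subseteq\eta$.

We next show that $\later\Theta\subseteq\eta$, where $\Theta=\Theta_\rho=\den{V}(\rho^+)$. The immediate formulas of $\later\Theta$ lie in $\Theta^-=m_\rho$, so they satisfy (a). Let $\beta<\alpha$. Since $\gamma\models_\beta\rho^+$, the inner induction hypothesis gives $U\models_\beta\Theta$. As $\Theta$ is stable, this yields (b). For (c), let $(\phi\mapsto\Delta)\in\Theta=F_{\rho^+}(\Theta)$ and $W\models_\beta\phi$. Then $\Delta\in\den{M}(\rho^+[f:=\Theta,x:=\phi])$, so $U\cdot W\in\dv^\beta$ by (3) for $M$.

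The two inclusions together give $\den{V}\rho=L_\rho(\Theta)\subseteq\eta$.
\end{proof}

\subsection{Actual behaviour is predicted}

For convergence this is straightforward.

\begin{lemma}\label{lem:conv}
If $M\Downarrow U$, then $\Diamond\den{U}\in\den{M}$.
\end{lemma}

\begin{proof}
By induction on the derivation, using Lemma~\ref{lem:subst}.
\end{proof}

For divergence we have to produce safe theories. We read them off from the operational semantics. The theory $p_\alpha(V)$ below records what $V$ does when $\alpha$ bounds the number of calls that may be made before the next tick. Finite bounds would not be enough, because of rule (T2).

\begin{definition}
For a closed value $V$ and an ordinal $\alpha$, we define a value formula $p_\alpha(V)$ by induction on types. At ground type, $p_\alpha(c):=c$. At function type, $p_\alpha(V)$ is the least theory that contains $\den{V}^-$ and the following \emph{generators}, where $W$ ranges over closed values and $\beta$ over ordinals:
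\begin{enumerate}
\item[(i)] $p_{\beta+j}(W)\mapsto\Diamond p_\beta(U)$, whenever $VW\Downarrow^jU$ and $\beta+j\le\alpha$;
\item[(ii)] $\later(p_{\beta+j}(W)\mapsto\Diamond p_\beta(U))$, whenever $VW\Downarrow^jU$;
\item[(iii)] $p_0(W)\mapsto\Delta$, whenever $VW\dv$.
\end{enumerate}
\end{definition}

The formula $p_\alpha(V)$ increases with $\alpha$. The closed values form a set, so there is an ordinal $\kappa$ from which point on all these sequences are constant. We write $p_\infty$ for $p_\kappa$.

\begin{lemma}\label{lem:p}
For all $V$ and $\alpha$, we have $p_\alpha(V)^-=\den{V}^-$ and $p_\alpha(V)^+=p_\infty(V)$. At function types, $p_0(V)\subseteq\later p_\infty(V)$.
\end{lemma}

\begin{proof}
By induction on types, the ground case being trivial.

Let $\eta$ consist of all divergence formulas, together with those $\phi\mapsto\Diamond\psi$ and $\later(\phi\mapsto\Diamond\psi)$ for which $(\phi^-\mapsto\Diamond\psi^-)\in\den{V}^-$. By Lemma~\ref{lem:laws}, $\eta$ is a theory that contains $\den{V}^-$, and $\eta^-\subseteq\den{V}^-$. If $VW\Downarrow U$, then $(\den{W}\mapsto\Diamond\den{U})\in\den{V}$ by Lemma~\ref{lem:conv}, and so $(\den{W}^-\mapsto\Diamond\den{U}^-)\in\den{V}^-$. By the induction hypothesis, $\eta$ therefore contains all the generators. Thus $\den{V}^-\subseteq p_\alpha(V)\subseteq\eta$, and applying $(-)^-$ gives the first equation.

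For the second equation, let $S$ consist of $\den{V}^-$, the divergence formulas of $p_0(V)$, and the weakenings of the generators (i) and (ii) for all $\beta$. Then $S\subseteq p_\infty(V)$. We check that $S$ is a theory. It is clearly closed under weakening, (T1) and (T4). The conclusions of (T3) lie in $p_\infty(V)^-=\den{V}^-$. For (T2), the members of $\den{V}^-$ need no attention, so suppose that $p_{\beta+j}(W)\sqsubseteq\phi$ and $\psi\sqsubseteq p_\beta(U)$, where $VW\Downarrow^jU$. The induction hypothesis gives $p_{\kappa+j}(W)\sqsubseteq\phi^+$ and $\psi^+\sqsubseteq p_\kappa(U)$. So $\later(\phi^+\mapsto\Diamond\psi^+)$ is a weakening of the generator (ii) with $\beta=\kappa$.

Hence $S=p_\infty(V)$. By construction $S$ is stable, and its delayed and divergence formulas all lie in $p_0(V)$. So $p_\alpha(V)^+=S$.

The last claim holds because $j\ge1$ in every generator, so that $p_0(V)$ has no generators of kind~(i).
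\end{proof}

We write $p_\alpha\gamma$ for the environment that sends $x$ to $p_\alpha(\gamma(x))$, and similarly $\den{\gamma}$.

\begin{lemma}\label{lem:complete}
For all $\gamma$ and $\alpha$:
\begin{enumerate}
\item $p_\alpha(V\gamma)\sqsubseteq\den{V}(p_\alpha\gamma)$;
\item if $M\gamma\Downarrow^jU$, then $\Diamond p_\alpha(U)\in\den{M}(p_{\alpha+j}\gamma)$;
\item if $M\gamma\dv$, then $\Delta\in\den{M}(p_0\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on terms, simultaneously for all $\gamma$ and $\alpha$. The cases of variables, constants, $\mathbf{return}$, $\mathbf{case}$, $\amb$ and $\err$ follow directly from the induction hypothesis. For an application $VW$, we use generator (i) of $p_{\alpha+j}(V\gamma)$ or generator (iii) of $p_0(V\gamma)$, followed by (1) for $V$ and $W$, and weakening.

Consider $\lt{x}{M_1}{M_2}$. For (2), we have $M_1\gamma\Downarrow^iU_1$ and $M_2\gamma[U_1/x]\Downarrow^kU$ with $j=i+k$. Apply the induction hypothesis to $M_1$ at $\alpha+k$ and to $M_2$ at $\alpha$, and use monotonicity. For (3), the case $M_1\gamma\dv$ is immediate. Otherwise $M_1\gamma\Downarrow^iU_1$ and $M_2\gamma[U_1/x]\dv$. By (2) and Lemma~\ref{lem:p},
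\[
\Diamond p_0(U_1)\in\den{M_1}(p_i\gamma)\subseteq\den{M_1}((p_0\gamma)^+).
\]
By (3), $\Delta\in\den{M_2}(p_0\gamma)[x:=p_0(U_1)]$. These are the two facts that the clause for $\Delta$ requires.

It remains to prove (1) for $V=\rec{f}{x}{M}$. Put $U=V\gamma$. We first establish the following.
\begin{quote}
$(\dagger)$\quad If $p_\alpha\gamma\sqsubseteq\rho$, and $\eta$ contains $p_0(U)$ and $p_\beta(U)$ for all $\beta<\alpha$, then $p_\alpha(U)\subseteq F_\rho(\eta)$.
\end{quote}
By Lemma~\ref{lem:subst} and (S5), $\den{U}=F_{\den{\gamma}}(\den{U})$. So \eqref{eq:F} and Lemma~\ref{lem:p} give
\[
\den{U}^-\subseteq F_{\den{\gamma}^-}(\den{U}^-)\subseteq F_\rho(\eta).
\]
For the generators, put $\gamma'=\gamma[U/f,W/x]$. If $UW\Downarrow^jU'$, then $M\gamma'\Downarrow^{j-1}U'$. By (2) for $M$,
\[
\Diamond p_\beta(U')\in\den{M}(p_{\beta+(j-1)}\gamma').
\]
When $\beta+j\le\alpha$, this environment lies below $\rho[f:=\eta,x:=p_{\beta+j}(W)]$, which gives generator (i). For every $\beta$, it lies below $\rho^+[f:=\eta^+,x:=p_{\beta+j}(W)]$ by Lemma~\ref{lem:p}, which gives generator (ii). If $UW\dv$, then $M\gamma'\dv$, and (3) for $M$ gives generator (iii). This proves $(\dagger)$.

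Put $\theta=p_\infty(U)$. For every $\rho$, we have $p_0(U)\subseteq\later\theta\subseteq L_\rho(\theta)$. So $(\dagger)$ and induction on $\alpha$ show that
\begin{equation}\label{eq:climb}
p_\alpha\gamma\sqsubseteq\rho\quad\text{implies}\quad p_\alpha(U)\subseteq F_\rho(L_\rho(\theta))\subseteq L_\rho(\theta).
\end{equation}
Now fix $\alpha$ and let $\rho=p_\alpha\gamma$. By Lemma~\ref{lem:p}, $\rho^+=p_\kappa\gamma$ and $\rho^-=\den{\gamma}^-$, and $\theta$ is stable. By (S5), $\theta^-=\den{U}^-=m_{\den{\gamma}}=m_\rho$. By \eqref{eq:climb} for $\kappa$ and $\rho^+$, we have $\theta\subseteq F_{\rho^+}(L_{\rho^+}(\theta))$. So $\theta$ is safe for $\rho$. A second use of \eqref{eq:climb} gives $p_\alpha(U)\subseteq L_\rho(\theta)\subseteq L_\rho(\Theta_\rho)=\den{V}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
For closed $M$, the hypothesis of Lemma~\ref{lem:sound} holds for every $\alpha$. This gives the left-to-right implications. Their converses are Lemmas~\ref{lem:complete}(3) and~\ref{lem:conv}.

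Each clause of Definition~\ref{def:sem} is monotone in the denotations of the subterms. In the case of recursion, enlarging $F$ enlarges $m$, $L$ and the collection of safe theories. So $\den{M}\subseteq\den{N}$ implies $\den{C[M]}\subseteq\den{C[N]}$ for every context $C$, and hence $M\lesssim N$.
\end{proof}

The same lemmas show that $\den{\Omega}=\{\Delta\}$ at every type.

\section{Full abstraction}\label{sec:fa}

We show that every formula of finite type can be both realised and tested. An unstable formula is not the denotation of a closed value, so we realise formulas relative to a clock (Example~\ref{ex:clocks}). To run a test, we then use recursion to create the clock $k_1$.

A converging computation cannot find out whether something diverges. It can, however, return a function that diverges if the answer is yes. Accordingly, we call a computation $Q$ of type $\mathbf{T}$ a \emph{flag at $\rho$} if $\den{Q}\rho$ is $\{\Diamond\emptyset\}$ or $\{\Diamond\emptyset,\Diamond\delta\}$. In the second case we say that $Q$ is \emph{raised}. Define
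\begin{gather*}
\hold(M):=\ret\lambda\_.\,(M;\err),\qquad \fire(Q):=\lt{t}{Q}{t\,{*}},\\
Q\wedge Q':=\lt{t}{Q}{\lt{t'}{Q'}{\hold(\amb(t\,{*},t'\,{*}))}},
\end{gather*}
where $t$ and $t'$ are fresh.

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item $\hold(M)$ is a flag at $\rho$, and is raised iff $\Delta\in\den{M}\rho$.
\item If $Q$ is a flag at $\rho^+$, then $\Delta\in\den{\fire(Q)}\rho$ iff $Q$ is raised at $\rho^+$.
\item If $Q$ and $Q'$ are flags at $\rho$, then so is $Q\wedge Q'$, and it is raised iff both are.
\item If $Q$ is a flag at $\rho$ and at $\rho^+$, then $\den{\lambda\_.\,Q}\rho$ is a clock. It is $k_2$ if $Q$ is raised at $\rho$, it is $k_1$ if $Q$ is raised at $\rho^+$ only, and it is $k_0$ otherwise.
\item If $\rho(z)=k_i$, then $z\,{*}$ is a flag at $\rho$, and is raised iff $i=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\den{M;\err}\rho$ has no $\Diamond$ formula, and contains $\Delta$ iff $\den{M}\rho$ does. This gives (1). For (2), we have $\Delta\notin\den{Q}\rho$ by (S4), so only the second alternative in the clause for $\mathbf{let}$ can apply. For (3), use (1) and the fact that $\den{\amb(t\,{*},t'\,{*})}$ contains $\Delta$ iff both $t$ and $t'$ are assigned theories containing $\delta$. Items (4) and (5) restate the clauses for functions and for application.
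\end{proof}

Put $\mathit{up}:=\hold(\Omega)$ and $\mathit{down}:=\hold(\err)$. The closed values $\mathit{on}:=\lambda\_.\,\mathit{up}$ and $\mathit{off}:=\lambda\_.\,\mathit{down}$ denote $k_2$ and $k_0$. Note also that $\den{M\orr N}\rho=\den{M}\rho\cup\den{N}\rho$.

\begin{proposition}[Definability]\label{prop:def}
Let $\sigma$ be finite and $\phi\in\VF(\sigma)$. There are terms with the following properties, for all $\chi\in\VF(\sigma)$.
\begin{enumerate}
\item A \emph{guard} $x:\sigma\vdash G_\phi:\One$. The set $\den{G_\phi}[x:=\chi]$ is $\{\Diamond *\}$ if $\phi^-\sqsubseteq\chi$, and is empty otherwise.
\item A \emph{test} $x:\sigma\vdash Q_\phi:\mathbf{T}$. It is a flag at $[x:=\chi]$, and is raised iff $\phi\sqsubseteq\chi$.
\item A \emph{realiser} $z:\mathbf{K}\vdash D_\phi:\sigma$. It is a value, and it denotes $\phi^-$, $\phi$ and $\phi^+$ when $z$ is assigned $k_0$, $k_1$ and $k_2$ respectively.
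\end{enumerate}
\end{proposition}

\begin{proof}
By induction on types. At ground type, let $D_c:=c$. Let $G_c$ and $Q_c$ be case expressions on $x$. Their branches are $\ret *$ and $\mathit{up}$ respectively at $c$, and $\err$ and $\mathit{down}$ elsewhere.

Now let $\theta$ be a theory of finite type $\sigma\to\tau$. It is a finite set. Below, $\phi$ ranges over $\VF(\sigma)$ and $\psi$ over $\VF(\tau)$.

\medskip\noindent\emph{The guard.} Let $G_\theta$ be the sequential composition, over all $\later(\phi\mapsto\Diamond\psi)\in\theta$, of
\[
\amb\big(\lt{y}{x\,D_\phi[\mathit{off}/z]}{G_\psi[y/x]},\ \err\big).
\]
The empty composition is $\ret *$. At $[x:=\chi]$, the denotation of the displayed term does not contain $\Delta$, and it contains $\Diamond *$ iff $(\phi^-\mapsto\Diamond\psi^-)\in\chi$. These formulas generate $\theta^-$, so $G_\theta$ is as required.

\medskip\noindent\emph{The test.} Let $Q_\theta$ be the conjunction, using $\wedge$, of terms $Q_b$ for $b\in\theta$. The empty conjunction is $\mathit{up}$. By Lemma~\ref{lem:flags}(3), it suffices that each $Q_b$ be a flag at $[x:=\chi]$ that is raised iff $b\in\chi$. We define $Q_b$ for every basic formula $b$.

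For $b=(\phi\mapsto\Delta)$, put $Q_b:=\hold(x\,D_\phi[\mathit{on}/z])$. This is raised iff $(\phi^+\mapsto\Delta)\in\chi$. By (T4) and weakening, that is equivalent to $b\in\chi$.

For $b=(\phi\mapsto\Diamond\psi)$, put $Q_b:=Z\,{*}$, where
\[
Z:=\rec{z}{\_}{\amb\big(\lt{y}{x\,D_\phi}{Q_\psi[y/x]},\ \mathit{down}\big)} .
\]
The free variable $z$ of $D_\phi$ is bound by the recursion. Write $F_\chi$, $L_\chi$, $m_\chi$ and $\Theta_\chi$ for the data of $Z$ in the environment $[x:=\chi]$. Whatever theory $\zeta$ is assigned to $z$, the body of $Z$ is a flag. It is raised iff $(\den{D_\phi}[z:=\zeta]\mapsto\Diamond\psi)\in\chi$. So every value of $F_\chi$ is a clock. By (S5), $\den{Z}[x:=\chi]$ and $\Theta_\chi$ are clocks, and $m_\chi=k_0$. Since $D_\phi$ denotes $\phi$ at $k_1$, we also have
\[
F_\chi(k_1)=k_2\iff b\in\chi .
\]
Suppose $b\notin\chi$. Then $F_\chi(k_1)\subseteq k_1$ and $\later\Theta_\chi\subseteq\later k_2=k_1$. So $\den{Z}[x:=\chi]\subseteq k_1$, and $Q_b$ is not raised.

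Suppose $b\in\chi$. Then $b\in\chi^+$, and $L_{\chi^+}(k_2)\supseteq\later k_2=k_1$, so $F_{\chi^+}(L_{\chi^+}(k_2))=k_2$. Since $k_2$ is stable and $k_2^-=m_\chi$, the theory $k_2$ is safe. Hence $\den{Z}[x:=\chi]\supseteq k_1$. As this denotation is a fixed point of $F_\chi$, it equals $k_2$, and $Q_b$ is raised.

For a delayed formula $\later b$, put $Q_{\later b}:=\hold(\fire(Q_b))$. By Lemma~\ref{lem:flags}, this is raised iff $b\in\chi^+$, that is, iff $\later b\in\chi$.

\medskip\noindent\emph{The realiser.} Let $D_\theta$ be $\lambda x.M$, where $M$ is the choice, using $\orr$, between terms $M_b$ for $b\in\theta$. The empty choice is $\err$. We define each $M_b$, and compute its denotation in the environment $[z:=k_i,\,x:=\chi]$, where now $\chi\in\VF(\sigma)$.

For $b=(\phi\mapsto\Delta)$, put $M_b:=\fire(Q_\phi\wedge z\,{*});\err$. This denotes $\{\Delta\}$ if $i\ge1$ and $\phi\sqsubseteq\chi^+$, and denotes $\emptyset$ otherwise.

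For $b=(\phi\mapsto\Diamond\psi)$ or $b=\later(\phi\mapsto\Diamond\psi)$, put
\[
M_b:=G_\phi;\ \lt{t}{Q}{\ret D_\psi[W/z]},
\qquad
W:=\lambda\_.\,\big((\ret t)\wedge Q_{\phi^+}\wedge z\,{*}\big).
\]
Here $Q$ is $Q_\phi$ if $b$ is immediate, and is $Q_\phi\wedge z\,{*}$ if $b$ is delayed. The variable $t$ can always receive $\emptyset$, and then $W$ denotes $k_0$. Its only other possible value is $\delta$. This is available iff $\phi\sqsubseteq\chi$ and, when $b$ is delayed, $i=2$. In that case $\phi^+\sqsubseteq\chi^+$. So by Lemma~\ref{lem:flags}, $W$ then denotes $k_0$ if $i=0$, denotes $k_2$ if $i=2$ and $\phi^+\sqsubseteq\chi$, and denotes $k_1$ otherwise. Consequently, the denotation of $M_b$ does not contain $\Delta$, and it contains $\Diamond\psi'$ exactly in the following cases:
\begin{enumerate}
\item[(A)] $\phi^-\sqsubseteq\chi$ and $\psi'\sqsubseteq\psi^-$;
\item[(B)] $\phi\sqsubseteq\chi$ and $\psi'\sqsubseteq\psi$, provided that $i=2$, or that $i=1$ and $b$ is immediate;
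\item[(C)] $\phi^+\sqsubseteq\chi$ and $\psi'\sqsubseteq\psi^+$, provided that $i=2$.
\end{enumerate}

If $z$ is assigned the stable clock $k_0$, only (A) contributes, and $D_\theta$ denotes $\theta^-$.

Suppose $z$ is assigned $k_1$. The immediate and divergence formulas of the denotation are computed with $i=1$, and the delayed ones with $i=2$. Each $b\in\theta$ is contributed by $M_b$. Conversely, everything that $M_b$ contributes follows from $b$ by weakening and the rules. Case (A) uses (T1) and (T3), case (B) uses (T1), case (C) uses (T1) and (T2), and the divergence formulas use (T4). So $D_\theta$ denotes $\theta$.

Finally, by (S2), $D_\theta$ denotes $\theta^+$ when $z$ is assigned $k_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}]
One direction is part of Theorem~\ref{thm:adequacy}. For the other, suppose that $\den{M}\rho\not\subseteq\den{N}\rho$. If $\rho=\rho'[x:=\phi]$, then $\den{\lambda x.M}\rho'\not\subseteq\den{\lambda x.N}\rho'$, and hence
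\[
\den{\ret\lambda x.M}\rho'\not\subseteq\den{\ret\lambda x.N}\rho' .
\]
Abstract in this way over all the variables, and then over a dummy variable. We obtain a value context $U[-]$ such that $U[M]$ and $U[N]$ are closed values of finite type, with $\theta:=\den{U[M]}\not\subseteq\den{U[N]}$. Let
\[
C:=\lt{x}{\ret U[-]}{\fire(Q_\theta)} .
\]
Closed values have stable denotations. So Proposition~\ref{prop:def} and Lemma~\ref{lem:flags}(2) give $\Delta\in\den{C[M]}$ and $\Delta\notin\den{C[N]}$. By Theorem~\ref{thm:adequacy}, $C[M]$ diverges and $C[N]$ does not.
\end{proof}

\begin{corollary}\label{cor:dec}
For terms in which the type $\mathbf{N}$ does not occur, the contextual preorder and contextual equivalence are decidable.
\end{corollary}

\begin{proof}
Such terms are finite. The posets $\VF(\sigma)$ involved are finite, and can be computed from Definition~\ref{def:formulas}. Least fixed points can be found by iteration, and safe theories by enumeration. So denotations can be computed and compared.
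\end{proof}

\section{Reasoning with the semantics}\label{sec:reasoning}

We first confirm that the semantics validates the expected equations, at all types.

\begin{proposition}
The two sides of each of the following have the same denotation, under the usual conditions on free variables.
\begin{gather*}
(\rec{f}{x}{M})\,W=M[\rec{f}{x}{M}/f,\,W/x]\qquad\qquad \lambda x.\,Vx=V\\
\lt{x}{\ret V}{N}=N[V/x]\qquad\qquad \lt{x}{M}{\ret x}=M\\
\lt{y}{(\lt{x}{M}{N})}{P}=\lt{x}{M}{\lt{y}{N}{P}}
\end{gather*}
Moreover, $\amb$ is associative, commutative and idempotent, with unit $\Omega$.
\end{proposition}

\begin{proof}
The first equation follows from (S5) and Lemma~\ref{lem:subst}. The second follows from (S2), and the third from (S1), (S2), (S4) and Lemma~\ref{lem:subst}. The fourth follows from (S1). In the fifth, the two sides differ in just one respect. When $\Delta$ arises from $P$, the left side requires $\Diamond\chi\in\den{N}(\rho^+[x:=\psi])$ and the right side requires $\Diamond\chi\in\den{N}(\rho^+[x:=\psi^+])$, in each case for some $\Diamond\psi\in\den{M}(\rho^+)$. These requirements are equivalent, because $\Diamond\psi^+\in\den{M}(\rho^+)$ by (S2). The laws for $\amb$ are immediate from its clause.
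\end{proof}

Next we relate the formulas to the operational reading with which we began. At finite types, $\Diamond$ has its intended meaning. The same is true of $\phi\mapsto\Phi$ when $\phi$ is stable, where the intended meaning is the one used in the pure behavioural logic of~\cite{SV}.

\begin{proposition}
Let $M$ and $V$ be closed and of finite type.
\begin{enumerate}
\item $\Diamond\psi\in\den{M}$ iff $M\Downarrow U$ for some $U$ with $\psi\sqsubseteq\den{U}$.
\item For stable $\phi$, we have $(\phi\mapsto\Phi)\in\den{V}$ iff $\Phi\in\den{VW}$ for all closed $W$ with $\phi\sqsubseteq\den{W}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) From right to left, use Lemma~\ref{lem:conv} and (S1). Conversely, if $\Diamond\psi\in\den{M}$, then $\lt{x}{\amb(M,\err)}{\fire(Q_\psi)}$ has $\Delta$ in its denotation, and so diverges. Since $\amb(M,\err)$ does not diverge, there is some $U$ with $M\Downarrow U$ and $\fire(Q_\psi)[U/x]\dv$. By adequacy, $\psi\sqsubseteq\den{U}^+=\den{U}$.

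(2) From left to right, use weakening. Conversely, take $W=D_\phi[\mathit{on}/z]$, which denotes $\phi$.
\end{proof}

\begin{example}[Example~\ref{ex:levy} continued]
Let $\upsilon:=\den{\lambda\_.\,\ret *}$, and assign an arbitrary theory $\zeta$ to $z$. Neither $M_1$ nor $M_2$ has $\Delta$ in its denotation. Each denotes either $\{\Diamond\psi\mid\psi\subseteq\upsilon\}$ or the larger set $\{\Diamond\psi\mid\psi\subseteq\upsilon\cup\delta\}$. The term $M_1$ denotes the larger set iff $(*\mapsto\Diamond\delta)\in\zeta$. The term $M_2$ does so iff $(*\mapsto\Diamond\delta)\in\zeta^+$.

So the two terms agree whenever $\zeta$ is stable. In particular, their corresponding closed instances are contextually equivalent, by Lemma~\ref{lem:subst} and Theorem~\ref{thm:adequacy}. They disagree at $\zeta=k_1$, which is why $R_1$ and $R_2$ differ. This is how the semantics avoids Levy's obstacle: variables range over unstable formulas as well as over the denotations of closed values.
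\end{example}

\section{Discussion and related work}\label{sec:discussion}

We have given a compositional and adequate semantics for call-by-value PCF with $\amb$, and shown that it is fully abstract at finite types in the presence of errors.

The shape of the logic is taken from Simpson and Voorneveld~\cite{SV}. This includes the use of modalities to lift value formulas to computation formulas, the formulas $\phi\mapsto\Phi$, and the derivation of a rule for $\mathbf{let}$ from the decomposition of modalities. They interpret formulas operationally, and obtain a characterisation of applicative bisimilarity. We instead compute the set of formulas from the syntax, in the tradition of Abramsky~\cite{Abramsky}, and obtain a characterisation of contextual equivalence.

The closest work on $\amb$ is that of Levy~\cite{LevyAmb}. He shows that the context lemma fails, as do the congruence properties of the natural applicative relations, and that these are restored when $\amb$ is confined to ground types. Example~\ref{ex:levy} is a call-by-value version of his counterexample. The test $Z$ in Proposition~\ref{prop:def} turns the mechanism behind it into a general method of observation. Lassen's normal form simulation~\cite{LassenNF} is a sound syntactic proof method for $\amb$. Broy~\cite{Broy} treats ambiguous choice in first-order programs, using several successive fixed points. Berger and Tsuiki~\cite{BT} give a domain-theoretic account of a different, globally angelic, operator. The models of Laird~\cite{Laird} and Levy~\cite{LevyTrace} accommodate unbounded nondeterminism, but for erratic rather than ambiguous choice.

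Our treatment of recursion is indebted to higher-order model checking. The distinction between immediate and delayed assumptions corresponds to the two-priority case of the type system of Kobayashi and Ong~\cite{KO}. Salvati and Walukiewicz~\cite{SW} and Grellois and Melli\`es~\cite{GM} turn that system into finite models with alternating fixed points, and our operation $(-)^+$ has a counterpart in each. Stratifying one fixed point over another, as we do with $m_\rho$, also occurs in~\cite{SWweak}. Those models recognise properties of the tree generated by a term. They are not concerned with $\amb$, with infinite data types, or with contextual equivalence. The contributions here are the application to $\amb$, the adequacy proof for infinite domains, and the identification of (T1)--(T4) as a complete set of rules at finite types.

The notation $\later$ and its role in recursion go back to Nakano~\cite{Nakano}. Ordinal indices are used for countable nondeterminism by Birkedal, Bizjak and Schwinghammer~\cite{BBS}. The plan of defining realisers and tests by simultaneous induction on types is Plotkin's~\cite{Plotkin}. The use of errors to obtain full abstraction goes back to Cartwright and Felleisen~\cite{CF}. Corollary~\ref{cor:dec} may be contrasted with Loader's theorem~\cite{Loader} that equivalence is undecidable for sequential finitary PCF.

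We end with the limitations of our results. First, Theorem~\ref{thm:fa} needs contexts that can raise an error. For example, the semantics distinguishes $\lambda x.(x\,{*};\Omega)$ from $\lambda x.\Omega$, although on error-free arguments both can only diverge. A fully abstract semantics for the error-free language would have to express that every computation either converges or diverges. Second, the guards and tests of Proposition~\ref{prop:def} examine every member of a theory in a single converging computation, which requires the theory to be finite. Full abstraction over $\mathbf{N}$ would seem to call for continuity and computability conditions on theories. Third, formulas are defined by induction on types, so recursive types would need a further construction. We leave these three questions open.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Abramsky} S.~Abramsky. Domain theory in logical form. \emph{Annals of Pure and Applied Logic} 51, 1991.
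\bibitem{BT} U.~Berger and H.~Tsuiki. Extracting total Amb programs from proofs. In \emph{ESOP}, 2022.
\bibitem{BBS} L.~Birkedal, A.~Bizjak and J.~Schwinghammer. Step-indexed relational reasoning for countable nondeterminism. \emph{Logical Methods in Computer Science} 9(4), 2013.
\bibitem{Broy} M.~Broy. A theory for nondeterminism, parallelism, communication, and concurrency. \emph{Theoretical Computer Science} 45, 1986.
\bibitem{CF} R.~Cartwright and M.~Felleisen. Observable sequentiality and full abstraction. In \emph{POPL}, 1992.
\bibitem{GM} C.~Grellois and P.-A.~Melli\`es. Finitary semantics of linear logic and higher-order model-checking. In \emph{MFCS}, 2015.
\bibitem{HughesMoran} J.~Hughes and A.~Moran. Making choices lazily. In \emph{FPCA}, 1995.
\bibitem{KO} N.~Kobayashi and C.-H.~L.~Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. In \emph{LICS}, 2009.
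\bibitem{Laird} J.~Laird. Bidomains and full abstraction for countable nondeterminism. In \emph{FoSSaCS}, 2006.
\bibitem{Lassen} S.~B.~Lassen. \emph{Relational Reasoning about Functions and Nondeterminism}. PhD thesis, University of Aarhus, 1998.
\bibitem{LassenNF} S.~B.~Lassen. Normal form simulation for McCarthy's amb. \emph{Electronic Notes in Theoretical Computer Science} 155, 2006.
\bibitem{LassenMoran} S.~B.~Lassen and A.~Moran. Unique fixed point induction for McCarthy's amb. In \emph{MFCS}, 1999.
\bibitem{LevyAmb} P.~B.~Levy. Amb breaks well-pointedness, ground amb doesn't. \emph{Electronic Notes in Theoretical Computer Science} 173, 2007.
\bibitem{LevyTrace} P.~B.~Levy. Infinite trace equivalence. \emph{Annals of Pure and Applied Logic} 151, 2008.
\bibitem{LPT} P.~B.~Levy, J.~Power and H.~Thielecke. Modelling environments in call-by-value programming languages. \emph{Information and Computation} 185, 2003.
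\bibitem{Loader} R.~Loader. Finitary PCF is not decidable. \emph{Theoretical Computer Science} 266, 2001.
\bibitem{McCarthy} J.~McCarthy. A basis for a mathematical theory of computation. In \emph{Computer Programming and Formal Systems}. North-Holland, 1963.
\bibitem{Moran} A.~Moran. \emph{Call-by-name, Call-by-need, and McCarthy's Amb}. PhD thesis, Chalmers University of Technology, 1998.
\bibitem{Nakano} H.~Nakano. A modality for recursion. In \emph{LICS}, 2000.
\bibitem{Plotkin} G.~D.~Plotkin. LCF considered as a programming language. \emph{Theoretical Computer Science} 5, 1977.
\bibitem{SW} S.~Salvati and I.~Walukiewicz. A model for behavioural properties of higher-order programs. In \emph{CSL}, 2015.
\bibitem{SWweak} S.~Salvati and I.~Walukiewicz. Typing weak MSOL properties. In \emph{FoSSaCS}, 2015.
\bibitem{SV} A.~Simpson and N.~Voorneveld. Behavioural equivalence via modalities for algebraic effects. \emph{ACM Transactions on Programming Languages and Systems} 42(1), 2020. Preprint, 2019.
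\end{thebibliography}
}

\end{document}
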